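\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\CZ}{\mu_{CZ}}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Displacing complements of skeleta]{Complements of certain skeleta are displaceable after stabilization}
\author{Claude}
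\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonkonog and Varolgunes proved that the skeleton of a Giroux divisor complement in a Calabi--Yau manifold is $SH$-full: relative symplectic cohomology vanishes on every compact set disjoint from it. We show that this vanishing has a geometric cause. Every compact set disjoint from the skeleton of the divisor becomes Hamiltonian displaceable after multiplication by the zero section of $T^*T^k$, for some $k$. The result allows real weights and needs no special choice of Liouville form. It also holds in negatively monotone manifolds, and in monotone ones under the weight condition of Borman--Sheridan--Varolgunes.

On surfaces of positive genus we prove that $k=1$ suffices. In particular every disk in the two-torus is stably displaceable, which settles a question raised by Tonkonog and Varolgunes.
\end{abstract}
\maketitle

\section{Introduction}

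\subsection{Motivation}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$. A compact set $K\subset M$ is \emph{$SH$-full} if $SH_M(A,\Lambda)=0$ for all compact $A\subset M\setminus K$. The main theorem of Tonkonog and Varolgunes \cite[Theorem~1.24]{TV} says that if $c_1(M)=0$ and $D$ is a Giroux divisor, then a suitable skeleton of $M\setminus D$ is $SH$-full.

This theorem has been developed in two directions. The skeleton is now known to be superheavy \cite{MSV,Sun}. There are also versions for monotone manifolds, due to Borman--Sheridan--Varolgunes \cite{BSV}, Gathercole \cite{Ga} and Jo--Kang \cite{JK}. These results say that a Floer-theoretic obstruction to displacement vanishes on $M\setminus K$. They do not displace anything.

The proof in \cite{TV} does start from an actual displacement, namely that a thin neighbourhood of $D$ is stably displaceable. As the neighbourhood is thickened to fill $M\setminus K$, only the vanishing of cohomology is retained. Remark~1.18 of \cite{TV} asks which neighbourhoods of $D$ are stably displaceable, and points out that the answer is unknown even for a large disk in the two-torus. We show that all compact subsets of $M\setminus K$ can be displaced if several stabilizations are allowed, and that on the two-torus one stabilization is enough. The main statements are Theorems~\ref{th:main} and~\ref{th:surface}.

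\subsection{Stably full subsets}
We write $T^k\subset T^*T^k$ for the zero section.

\begin{defin}
A compact set $A\subset M$ is \textbf{$k$-stably displaceable} if a Hamiltonian diffeomorphism of $M\times T^*T^k$ displaces $A\times T^k$ from itself (compare \cite{Ka}). A compact set $K\subset M$ is \textbf{stably full} if every compact $A\subset M\setminus K$ is $k$-stably displaceable for some $k$.
\end{defin}

For $k=1$ this is the usual stable displaceability. By definition, no symplectomorphism can move a stably full set off a compact set that stays non-displaceable under all stabilizations, whichever theory or coefficients detect the latter property.

\begin{rem}\label{rem:implies}
Stably full sets are $SH$-full. Indeed, a compact set $A$ with $SH_M(A,\Lambda)\neq0$ is heavy \cite[Theorem~1.7]{MSV}. Products of heavy sets are heavy, and heavy sets are non-displaceable \cite{EP}. So $A\times T^k$ is non-displaceable in $M\times T^{2k}$ for a torus $T^{2k}$ of any size, and hence in $M\times T^*T^k$.

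The converse fails. The torus in $\mathbb{CP}^2$ studied in \cite{Wu} is superheavy in characteristic zero, hence $SH$-full \cite{MSV}. It is disjoint from $\mathbb{RP}^2$, and $\mathbb{RP}^2\times T^k$ has non-zero Floer homology over $\mathbb F_2$ for all $k$.
\end{rem}

\subsection{Index negative Liouville domains}
Let $W\subset M$ be a Liouville subdomain. To a closed Reeb orbit on $\partial W$ with a capping disk in $M$ we associate its period $p$, the symplectic area $a$ of the cap, and its mean index $\hat\mu$. Orbits may be degenerate or multiply covered.

\begin{defin}\label{def:neg}
The domain $W$ is \textbf{index negative} if for every $N$ there is $C>0$ such that all capped closed Reeb orbits with $\hat\mu\ge -N$ satisfy
\[
p\le C+\max(a,-Ca).
\]
\end{defin}

If $c_1(M)=0$, this holds whenever $\hat\mu\to-\infty$ as $p\to\infty$. For comparison, the index boundedness used in \cite{Mc20,TV} asks that $|\hat\mu|\to\infty$.

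\begin{thm}\label{th:neck}
Let $M$ be any closed symplectic manifold and $W\subset M$ an index negative Liouville subdomain. If $\overline{M\setminus W}$ is $j$-stably displaceable for some $j$, then the skeleton of $W$ is stably full.
\end{thm}

\subsection{Giroux divisors}
Let $D=\bigcup D_i$ be a symplectic crossings (SC) divisor such that
\[
[\omega]=\sum\kappa_i\,PD[D_i]
\]
for some real \emph{weights} $\kappa_i>0$. The Giroux divisors of \cite{TV} are those whose weights have rational ratios. As in the rigidity theorem of \cite{BSV}, we take the components of $D$ to be $\omega$-orthogonal. This is automatic for smooth $D$, and any SC divisor can be made orthogonal by an isotopy through SC divisors \cite[Section~5]{Mc12}.

\begin{defin}\label{def:skeleton}
A primitive $\theta$ of $\omega$ on $M\setminus D$ is \textbf{admissible} if
\begin{itemize}
\item $\int_w\omega-\int_{\partial w}\theta=\sum\kappa_i\,w\cdot D_i$ for all $w\in H_2(M,M\setminus D)$;
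\item there is a Liouville domain $W\subset M\setminus D$ for $\theta$ which every backward Liouville trajectory enters.
\end{itemize}
The skeleton of such a $W$ is called a \textbf{skeleton} of $M\setminus D$.
\end{defin}

No condition on Reeb dynamics is imposed here. The next proposition is proved in Appendix~\ref{app}, following McLean \cite{Mc12,Mc20} and \cite{BSV}.

\begin{prop}\label{prop:divisor}
Admissible primitives exist. Assume that $c_1(M)=\tau[\omega]$ on $\pi_2(M)$, where $\tau\in\bR$ and $\tau\kappa_i\le1$ for all $i$. Then for every skeleton $K$ of $M\setminus D$ there is a Liouville subdomain $W_0\subset M\setminus D$ such that:
\begin{itemize}
\item $W_0$ is index negative;
\item $\overline{M\setminus W_0}$ is $1$-stably displaceable;
\item every neighbourhood of $K$ contains the image of the skeleton of $W_0$ under a Hamiltonian diffeomorphism of $M$.
\end{itemize}
\end{prop}

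Here is our main result.

\begin{thm}\label{th:main}
Let $M$ be a closed symplectic manifold with $c_1(M)=\tau[\omega]$ on $\pi_2(M)$. Let $D$ be an orthogonal SC divisor with weights satisfying $\tau\kappa_i\le 1$. Then every skeleton $K$ of $M\setminus D$ is stably full. That is, for every compact $A\subset M\setminus K$ there is $k$ such that $A\times T^k$ is displaceable in $M\times T^*T^k$.
\end{thm}

\begin{proof}
Take $W_0$ from Proposition~\ref{prop:divisor}. Its skeleton $K_0$ is stably full by Theorem~\ref{th:neck}. Some Hamiltonian diffeomorphism $\psi$ takes $K_0$ into the neighbourhood $M\setminus A$ of $K$. Hence $\psi^{-1}(A)$, and therefore $A$, is $k$-stably displaceable for some $k$.
\end{proof}

For $\tau\le0$, and in particular in the Calabi--Yau setting of \cite{TV}, the condition on the weights is empty. For $\tau>0$ it is Hypothesis~A of \cite{BSV}. By Remark~\ref{rem:implies}, in both settings our conclusion is a stronger property than the $SH$-fullness obtained there.

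\begin{example}
The bound on the weights cannot be relaxed. Let $M=S^2$ have area $1$, so that $\tau=2$, and let $D$ be a finite set. The complement of a skeleton consists of disks of areas $\kappa_i$. If some $\tau\kappa_i>1$, then that disk contains a circle bisecting the area. Such a circle is not $k$-stably displaceable for any $k$.
\end{example}

In dimension two, a separate and explicit construction gives $k=1$.

\begin{thm}\label{th:surface}
Let $M$ be a closed connected surface of positive genus. Every smooth closed disk in $M$, of any area, is $1$-stably displaceable.
\end{thm}

This answers the question about the two-torus in \cite[Remark~1.18]{TV}. Finitely many disjoint closed disks lie in a single one, so it also strengthens \cite[Theorem~1.31]{TV}.

\begin{rem}
We leave two things open. The best possible form of Theorem~\ref{th:main} would have $k=1$ in every dimension. We do not prove this, and our argument gives no bound on $k$. Also, \cite[Definition~1.22]{TV} allows any index bounded domain in $M\setminus D$ with stably displaceable complement, even if its Liouville form is unrelated to $D$. Theorem~\ref{th:neck} covers such a domain when its indices tend to $-\infty$, as they do for orbits encircling a divisor. We make no claim about index bounded domains with orbits of arbitrarily large positive index.
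\end{rem}

\subsection{From missing Floer solutions to displacement}
The proof of Theorem~\ref{th:neck} uses a number $\sigma(H)$, defined in Section~\ref{sec:selector}. It records whether certain Floer solutions exist, and does not count them. It is a version of the action selector introduced by Abbondandolo, Haug and Schlenk \cite{AHS} on aspherical manifolds. We bound it from above by a deformation and index argument of the kind used for spectral invariants in \cite{EP,Is}. The following statement converts such a bound into a displacement.

\begin{prop}\label{prop:criterion}
Let $M$ be a closed symplectic manifold, $A\subset M$ a compact set and $H\co M\to\bR$ a smooth function. If $\sigma(H)<\min_AH$, then $A$ is $k$-stably displaceable for some $k$.
\end{prop}

When Floer solutions are missing, an optimal control problem produces a strict subsolution of a Hamilton--Jacobi equation on the loop space. This step is modelled on weak KAM theory \cite{FS}. The subsolution is a family of Hamiltonians which depend on a whole path, as in the Hamiltonian delay equations of \cite{AFS}. The factor $T^*T^k$ stores finitely many Fourier coefficients of the path, much like the fibre variables of a generating function. A form of Polterovich's suspension argument \cite[Section~6.3]{Po} then gives the displacement. The idea of characterizing a selector by monotone paths was suggested by the work of Allais and Arlove \cite{AA} on contact orderability.

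\subsection*{Structure of the paper}
Section~\ref{sec:selector} defines $\sigma$ and estimates its variation in families. Sections~\ref{sec:nonlocal} and~\ref{sec:chain} prove Proposition~\ref{prop:criterion}. Theorem~\ref{th:neck} is proved in Section~\ref{sec:neck}. Section~\ref{sec:surface} proves Theorem~\ref{th:surface} and is independent of the rest. Appendix~\ref{app} proves Proposition~\ref{prop:divisor}. We use neither Floer homology nor virtual techniques.

\subsection*{Conventions}
We set $S^1=\bR/\bZ$ and $\omega(X_H,\cdot)=-dH$. A capped $1$-periodic orbit has action $\cA_H(x,w)=\int H(t,x)\,dt-\int_w\omega$. Indices are normalized so that one counterclockwise turn of $\mathbb C$ has mean index $2$. The mean index is continuous and vanishes on paths of unipotent matrices. It satisfies $|\hat\mu-\CZ|\le n$, and it grows by $2c_1(S)$ when a sphere $S$ is added to the cap \cite{SZ}. For a non-constant orbit of an autonomous Hamiltonian, it depends only on the level set, the oriented closed characteristic and the cap.

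Fix a compatible almost complex structure $J$ and an isometric embedding of $M$ into a Euclidean space $\bE$. We regard $J(y)$, for $y\in M$, as an endomorphism of $\bE$ vanishing on the normal space. Functions on $M$ are extended to $\bE$ with compact support, but $\nabla H$ always means the gradient along $M$. Thus $X_H=J\nabla H$. The $L^2$-norm is $\|\cdot\|$. For an interval $I$, the subspace $E_N\subset L^2(I,\bE)$ consists of trigonometric polynomials of degree at most $N$, and $\Pi_N$ is the orthogonal projection onto it.

\section{A selector without Floer homology}\label{sec:selector}

\subsection{Definition}
For a Hamiltonian $H\co S^1\times M\to\bR$ and a loop $x\in W^{1,2}(S^1,M)$, put
\[
V_H(x)=-J(x)\dot x-\nabla H(t,x)\ \in L^2(S^1,\bE).
\]
A \emph{datum} for $H$ is a smooth family of Hamiltonians $H_s$, $s\in\bR$, equal to $0$ for $s\ll0$ and to $H$ for $s\gg0$. A \emph{solution} is a smooth map $u\co\bR\times S^1\to M$ of finite energy $\iint|\partial_su|^2$ which satisfies Floer's equation $\partial_su=V_{H_s}(u)$. Its \emph{gain} is
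\[
\cG(u)=\iint(\partial_sH_s)(t,u)\,ds\,dt-\iint|\partial_su|^2\,ds\,dt .
\]

\begin{defin}
$\sigma(H)=\inf_{H_s}\sup_u\cG(u)$, where $H_s$ runs over the data for $H$ and $u$ over the solutions for $H_s$.
\end{defin}

Every solution extends over $s=-\infty$ by removal of singularities. If $H$ is non-degenerate, then $u$ converges to a $1$-periodic orbit $x$ as $s\to+\infty$. In that case $u$ is a cap for $x$, and $\cG(u)=\cA_H(x,u)$ by Stokes' theorem. The linearized equation on this plane has index $n+\CZ(x,u)$. After a generic perturbation of the datum supported in $|s|\le1$, the linearization is surjective at every solution. See \cite{PSS} and \cite[Chapters~8 and~12]{MS} for these facts. They involve no compactness of moduli spaces, so they hold for every closed $M$.

\subsection{Weak limits}
The following lemma is the only compactness statement we need. Bubbles may be lost in the limit, but losing them only increases the gain.

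\begin{lem}\label{lem:compact}
Let $H_s$ be a datum and let $I_\nu$ be increasing intervals with union $\bR$. Let $u_\nu\co I_\nu\to W^{1,2}(S^1,M)$ be piecewise continuous, and let $v_\nu\in L^2(I_\nu\times S^1,\bE)$ have bounded norms. Assume that:
\begin{enumerate}
\item[(a)] $v_\nu-V_{H_s}(u_\nu)\to0$ in $L^2_{loc}$;
\item[(b)] for each $N$, $\ \Pi_N\big(u_\nu(s')-u_\nu(s)-\int_s^{s'}v_\nu\big)\to0$ uniformly in $s,s'$.
\end{enumerate}
Then there is a solution $u$ such that, along a subsequence, $u_\nu\to u$ in $L^2_{loc}$ and $v_\nu\to\partial_su$ weakly in $L^2_{loc}$. In particular, along this subsequence,
\[
\cG(u)\ge\limsup\Big(\iint(\partial_sH_s)(t,u_\nu)-\|v_\nu\|^2\Big).
\]
\end{lem}

\begin{proof}
By (a), $\partial_tu_\nu$ is bounded in $L^2(I\times S^1)$ for each compact interval $I$. Hence $u_\nu-\Pi_Nu_\nu$ has norm at most $C_I/N$ there. By (b), the maps $\Pi_Nu_\nu\co I\to E_N$ differ by $o(1)$ from maps which are uniformly bounded and uniformly $\frac12$-H\"older. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence which converges to some $u$ in $L^2_{loc}$ and almost everywhere.

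The limit takes values in $M$, and $\partial_tu_\nu\to\partial_tu$ weakly. Since $J(u_\nu)\to J(u)$ boundedly and almost everywhere, $v_\nu\to V_{H_s}(u)$ weakly. By (b), this limit is $\partial_su$. So $u\in W^{1,2}_{loc}$ has finite energy and satisfies
\[
u_s+J(u)u_t=f,\qquad f=-\nabla H_s(t,u)\in L^\infty .
\]

It remains to recall why $u$ is smooth. We also have $u_t=J(u)u_s-J(u)f$. Therefore, in the sense of distributions,
\[
\Delta u=J(u)_t\,u_s-J(u)_s\,u_t+\partial_sf-\partial_t(J(u)f).
\]
The first two terms form a sum of Jacobians of $W^{1,2}$ functions. By Wente's lemma \cite{We,BC}, such a sum is locally the Laplacian of a continuous function. The last two terms are locally the Laplacian of a $W^{1,4}$ function. Hence $u$ is continuous.

Near any point we may now use a chart in which $J(u)$ is uniformly close to a constant structure. The Calder\'on--Zygmund inequality and a Neumann series, applied to $u$ times a cutoff, give $u\in W^{1,4}_{loc}$. Elliptic bootstrapping \cite[Appendix~B]{MS} shows that $u$ is smooth. The last claim follows from weak lower semicontinuity of the norm.
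\end{proof}

Fix a non-decreasing smooth function $\chi\co\bR\to[0,1]$ with $\chi(s)=0$ for $s\le0$ and $\chi(s)=1$ for $s\ge1$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $\sigma(0)\le0$, and $\sigma(H')\le\sigma(H)+\max(H'-H)$ for all $H,H'$.
\item If $H$ is non-degenerate and $c>\sigma(H)$, then there is a datum for $H$ all of whose solutions satisfy $\cG(u)\le c$ and $\CZ(x,u)\ge-n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The zero datum gives $\sigma(0)\le 0$. Let $H_s$ be any datum for $H$, and let $c<\sigma(H')$. The datum $H_s+\chi(s-\nu)(H'-H)$ has a solution $u_\nu$ of gain at least $c$. These solutions have bounded energy. Apply Lemma~\ref{lem:compact} with $I_\nu=(-\infty,\nu]$ and $v_\nu=\partial_su_\nu$. It gives a solution for $H_s$ of gain at least $c-\max(H'-H)$.

(2) Take a datum with $\sup\cG<c$, and a sequence of generic perturbations converging to it. If infinitely many of them had a solution of gain greater than $c$, Lemma~\ref{lem:compact} would give a contradiction. For a generic datum, every solution has non-negative index.
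\end{proof}

By (1), $\sigma$ is either identically $-\infty$, or finite, monotone and $1$-Lipschitz in the uniform norm. All our statements about $\sigma$ below are upper bounds, which are trivial in the first case. We therefore assume that $\sigma$ is finite when proving them.

\subsection{Variation in families}

\begin{lem}\label{lem:dini}
Let $H$ be non-degenerate. Let $\cP$ be the set of its $1$-periodic orbits $x$ which have a cap $w$ with $\CZ(x,w)\ge-n$ and $|\cA_H(x,w)-\sigma(H)|\le\frac12$. Then $\cP\ne\emptyset$, and for every Hamiltonian $G$,
\[
\limsup_{\epsilon\downarrow0}\frac{\sigma(H+\epsilon G)-\sigma(H)}{\epsilon}\le\max_{x\in\cP}\int G(t,x)\,dt .
\]
\end{lem}

\begin{proof}
Fix $\delta>0$ smaller than half the $L^2$-distance between any two distinct orbits of $H$. There is $c>0$ such that
\begin{equation}\label{eq:PS}
\|V_H(y)\|\ge2c\quad\text{whenever}\quad \delta/2\le\|y-x\|\le\delta\ \text{ for some orbit }x.
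\end{equation}
Otherwise a sequence of such loops $y$ would converge uniformly to an orbit.

Let $\epsilon>0$ be small, and take a datum $H_s$ as in Lemma~\ref{lem:basic}(2) with all gains at most $\sigma(H)+\epsilon^2$. The datum $H_s+\epsilon\chi(s-\nu)G$ has a solution $u_\nu$ of gain at least $\sigma(H+\epsilon G)-\epsilon^2$. By Lemma~\ref{lem:compact}, a subsequence converges to a solution $u$ for $H_s$. We may assume that $u_\nu(s)\to u(s)$ in $L^2$ for almost all $s$. Let $x$ be the limit orbit of $u$.

Choose such a value $s=R$, beyond the support of $\partial_sH_s$. Take it so large that $\|u(R)-x\|<\delta/2$ and that $u$ has energy at most $\epsilon^2$ on $s\ge R$. Let $e_\nu$ be the energy of $u_\nu$ on $s\ge R$, and put $g_\nu=\iint\chi'(s-\nu)G(t,u_\nu)$. Lower semicontinuity of the energy on $s\le R$ gives, for large $\nu$,
\begin{equation}\label{eq:dini}
\sigma(H+\epsilon G)\le\cG(u)+3\epsilon^2-e_\nu+\epsilon g_\nu .
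\end{equation}
We know that $\cG(u)\le\sigma(H)+\epsilon^2$ and that $\sigma$ is Lipschitz. So $e_\nu$ and $|\cG(u)-\sigma(H)|$ are $O(\epsilon)$, with constants depending only on $G$. In particular $x\in\cP$ when $\epsilon$ is small.

On $s\ge R$ we have $\|\partial_su_\nu-V_H(u_\nu)\|\le c$ for small $\epsilon$. By \eqref{eq:PS}, crossing the shell $\delta/2\le\|y-x\|\le\delta$ would cost energy at least $c\delta/2$, which exceeds $e_\nu$. Hence $\|u_\nu(s)-x\|\le\delta$ for all $s\ge R$, and $g_\nu\le\int G(t,x)\,dt+\delta\operatorname{Lip}(G)$. Substitute this in \eqref{eq:dini}, and let $\epsilon\to0$ and then $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:rate}
Let $H_\lambda$, $\lambda\in[0,1]$, be a smooth family of Hamiltonians, and let $C\ge0$. Suppose that
\[
\int(\partial_\lambda H_\lambda)(t,x)\,dt\le C\,\cA_{H_\lambda}(x,w)
\]
for every $\lambda$ and every capped orbit of $H_\lambda$ with $\hat\mu(x,w)\ge-2n-1$ and $\cA_{H_\lambda}(x,w)\ge1$. Then $\sigma(H_1)\le e^{2C}\max(2,\sigma(H_0))$.
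\end{prop}

\begin{proof}
Let $0<\epsilon<\frac12$. By parametric transversality, there are arbitrarily $C^\infty$-small perturbations $H'_\lambda$ of the family which are non-degenerate for almost every $\lambda$. By compactness, every orbit of $H'_\lambda$ is then $C^1$-close to an orbit of some $H_{\lambda'}$ with $\lambda'$ close to $\lambda$. Transfer caps between the two orbits along a thin cylinder. If the perturbation is small enough, this changes the action, the mean index and the integral of the $\lambda$-derivative by at most $\epsilon$.

The function $y(\lambda)=\max(2,\sigma(H'_\lambda))$ is Lipschitz. Suppose that $H'_\lambda$ is non-degenerate and $y(\lambda)>2$. The capped orbits in Lemma~\ref{lem:dini} then correspond to capped orbits of the original family with $\hat\mu\ge-2n-1$ and with action in $[1,2y(\lambda)]$. Hence $y'\le2Cy+\epsilon$ almost everywhere. Apply Gr\"onwall's inequality, and let $\epsilon$ and the perturbation tend to zero.
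\end{proof}

Hofer's displacement argument takes the following form.

\begin{cor}\label{cor:displ}
If $N\subset M$ is compact and displaceable, then $\sigma$ is bounded above on the set of autonomous Hamiltonians supported in $N$.
\end{cor}

\begin{proof}
Let $N$ be displaced by a Hamiltonian $F$ supported in $t\in(\frac12,1)$, and put $b=\max|F|$. Let $G$ be autonomous and supported in $N$. Let $\zeta(t)$ have support in $(0,\frac12)$ and integral $1$.

The orbits of $\lambda\zeta G+F$ stay outside $N$ for $t\le\frac12$. So Proposition~\ref{prop:rate} with $C=0$ gives $\sigma(\zeta G+F)\le2+b$, and hence $\sigma(\zeta G)\le2+2b$. The function $G$ is constant along orbits of $((1-\lambda)\zeta+\lambda)G$, so we may take $C=0$ for this family too. Thus $\sigma(G)\le2+2b$.
\end{proof}

\section{Nonlocal Hamiltonians}\label{sec:nonlocal}

\subsection{Descending chains}
Let $I$ be a compact interval. A \emph{nonlocal Hamiltonian} on $I$ is a $C^1$ function $\beta\co L^2(I,\bE)\to\bR$ with bounded gradient. A \emph{trajectory} of $\beta$ is a path $x\in W^{1,2}(I,M)$ satisfying
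\[
\dot x(t)=J(x(t))\,\big(\nabla\beta(x)\big)(t).
\]
For example, an ordinary Hamiltonian $H$ gives $\underline H(x)=\int_IH(t,x(t))\,dt$, whose trajectories are those of $X_H$.

\begin{defin}
Let $\cY$ be a set of paths. We write $\beta\succ\beta'$ on $\cY$ if $\beta(x)>\beta'(x)$ for every $x\in\cY$ which is a trajectory of some convex combination of $\beta$ and $\beta'$. A \textbf{descending chain} on $\cY$ is a finite sequence $\beta_0\succ\beta_1\succ\dots\succ\beta_m$.
\end{defin}

The trajectories of all convex combinations of $\beta$ and $\beta'$ are bounded in $W^{1,2}$. Since the gradients are continuous, these trajectories form a compact subset of $C^0(I,M)$.

The next proposition is proved in Section~\ref{sec:chain}.

\begin{prop}\label{prop:chain}
If $\sigma(H)<c$, then there is a descending chain on the set of closed paths $[0,1]\to M$ which starts at the constant $c$ and ends at $\underline H$.
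\end{prop}

Proposition~\ref{prop:criterion} follows from it by the two lemmas below.

\subsection{Closing up the chain}

\begin{lem}\label{lem:cycle}
Under the assumptions of Proposition~\ref{prop:criterion}, there is a descending chain with $m\ge1$ and $\beta_0=\beta_m$ on the set of all paths $x\co[-1,2]\to M$ with $x(-1)\in A$.
\end{lem}

\begin{proof}
Choose $\sigma(H)<c<c'<\min_AH$, and let $c=\alpha_0\succ\dots\succ\alpha_m=\underline H$ be given by Proposition~\ref{prop:chain}. Let $f$ be a smooth compactly supported function on $\bE\times\bE$ which equals $|y-z|^2$ on $M\times M$. By compactness there is $L>0$ such that
\begin{equation}\label{eq:penalty}
\alpha_{j+1}(x)-\alpha_j(x)<L\,f(x(0),x(1))
\end{equation}
for every $j$ and every trajectory $x$, closed or not, of a convex combination of $\alpha_j$ and $\alpha_{j+1}$.

On the interval $[-1,2]$ define
\[
\cF(x)=\int_0^1f(x(-t),x(1+t))\,dt,\qquad
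\hat\alpha_j(x)=\alpha_j(x|_{[0,1]})+(m-j)L\,\cF(x).
\]
Let $x$ be a trajectory of any functional of the form $\alpha(x|_{[0,1]})+l\cF(x)$. Then $x|_{[0,1]}$ is a trajectory of $\alpha$. The pair $(x(-t),x(1+t))$ follows the Hamiltonian flow of $lf$ on $(M\times M,-\omega\oplus\omega)$. This flow preserves $f$, so $\cF(x)=f(x(0),x(1))$. We claim that
\[
c'\succ\hat\alpha_0\succ\dots\succ\hat\alpha_m\succ c'
\]
on paths starting in $A$.

For the first relation, the trajectories in question are constant on $[0,1]$. So $\cF(x)=0$ and $\hat\alpha_0(x)=c<c'$. The middle relations follow from \eqref{eq:penalty}. For the last one, the trajectories are constant outside $[0,1]$ and follow a multiple of $X_H$ on $[0,1]$. As $H$ is autonomous, $\hat\alpha_m(x)=H(x(-1))>c'$.
\end{proof}

\subsection{From a cyclic chain to a displacement}

\begin{lem}
If a chain as in Lemma~\ref{lem:cycle} exists, then $A$ is $k$-stably displaceable for some $k$.
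\end{lem}

\begin{proof}
Interpolate linearly between consecutive $\beta_j$ to get a function $\cB(s,x)$ of $s\in\bR/m\bZ$ and $x\in L^2([-1,2],\bE)$. Restrict it to $\bR/m\bZ\times E_N$, and mollify at scale $1/N$. This gives a smooth function $B(s,b)$. We claim that for large $N$ there is no pair $(s,x)$ with
\begin{equation}\label{eq:bad}
x(-1)\in A,\qquad \dot x=J(x)\,\nabla_bB(s,\Pi_Nx),\qquad\partial_sB(s,\Pi_Nx)=0 .
\end{equation}

Otherwise we get a sequence $(s_N,x_N)$ with $x_N$ bounded in $W^{1,2}$. A subsequence converges in $\bR/m\bZ\times C^0$ to some $(s,x)$, and then $\Pi_Nx_N\to x$ in $L^2$. The vector $\nabla_bB(s_N,\Pi_Nx_N)$ is an average of values of $\Pi_N\nabla\cB$ at points tending to $(s,x)$, so it converges to $\nabla\cB(s,x)$. Thus $x$ is a trajectory of $\cB(s,\cdot)$ starting in $A$. By the chain condition, both one-sided $s$-derivatives of $\cB$ are negative at $(s,x)$, and hence near it. So $\partial_sB(s_N,\Pi_Nx_N)<0$ for large $N$, a contradiction.

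Fix a large $N$, put $k=\dim E_N+1$, and identify $E_N$ isometrically with $\bR^{k-1}$. The points $\Pi_Nx$, for paths $x$ in $M$, lie in the interior of a fixed ball. Change $B$ outside this ball to make it $L\bZ^{k-1}$-periodic in $b$, for some large $L$. Consider the torus
\[
T=E_N/2L\bZ^{k-1}\times\bR/m\bZ .
\]
Write $a\in E_N$ for the momentum conjugate to $b$, with symplectic form $da\wedge db$. Rescaling identifies $(T^*T,T)$ with $(T^*T^k,T^k)$. The graph $\Gamma$ of $dB$ is Hamiltonian isotopic to the zero section.

Choose $R>\max|\nabla_bB|$. In the cylinder $T^*(\bR/2L\bZ)$ take an embedded circle $Q_1$ shaped like a rounded square wave. It should meet the band $\{|a|\le R\}$ exactly in the two vertical segments over $b=0$ and $b=L$, and be invariant under $(b,a)\mapsto(b+L,-a)$. It is non-contractible and exact, so it is Hamiltonian isotopic to the zero section. The same is then true of $Q=Q_1^{k-1}\times\bR/m\bZ\subset T^*T$.

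Let $\Psi$ be the flow on $M\times T^*T$, from time $-1$ to time $2$, of the Hamiltonian $\langle a(t),y\rangle$, where $y\in M\subset\bE$. It preserves $a$ and the factor $T^*(\bR/m\bZ)$. It moves $y$ along a path $x$ with $\dot x=J(x)a$, and it translates $b$ by $\Pi_Nx$.

Suppose that $\Psi$ takes a point of $A\times Q$ into $M\times\Gamma$. Then $|a|<R$, so the initial value of $b$ lies in $L\bZ^{k-1}$. By periodicity, $a=\nabla_bB(s,\Pi_Nx)$ and $0=\partial_sB(s,\Pi_Nx)$. This is a solution of \eqref{eq:bad}, which is impossible. Hence $\Psi(A\times Q)\cap(M\times\Gamma)=\emptyset$. Composing $\Psi$ with the two isotopies of $T^*T$ displaces $A\times T$ from $M\times T$. Since $A\times T$ is compact, the Hamiltonians can be cut off to have compact support.
\end{proof}

\section{Constructing the chain}\label{sec:chain}

In this section we prove Proposition~\ref{prop:chain}. Choose a datum $H_s$ for $H$ and a number $c'$ such that
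\begin{equation}\label{eq:gap}
\sup_u\cG(u)<c'<c .
\end{equation}

\subsection{The value function}
Let $\nu$ be a large integer, so that $\partial_sH_s$ is supported in $(-\nu,\nu)$. Write $\Pi=\Pi_\nu$, and put
\begin{align*}
\cX&=\{x\in W^{1,2}(S^1,M):\ \|\dot x\|\le\nu+\max|\nabla H_s|\},\\
\Omega&=\{b\in E_\nu:\ \|b-\Pi x\|\le1/\nu\text{ for some }x\in\cX\}.
\end{align*}
Divide $[-\nu,\nu]$ into $m$ steps of length $h\le\nu^{-2}$, with endpoints $s_j=-\nu+jh$. Abbreviate $H_j=H_{s_j}$ and $V_j=V_{H_j}$, and set
\[
g_j(x)=\underline H_{j+1}(x)-\underline H_j(x)-h\|V_j(x)\|^2 .
\]
In this subsection and the next, the constants in $O(h)$ and $O(h^2)$ may depend on $\nu$. They do not depend on $h$, on $j$ or on $x\in\cX$.

Define functions $\gamma_j\co E_\nu\to\bR$ by backward induction. Put $\gamma_m(b)=-\nu\operatorname{dist}(b,\Omega)$ and
\begin{equation}\label{eq:bellman}
\gamma_j(b)=\sup\big\{g_j(x)+\gamma_{j+1}\big(b'+h\Pi V_j(x)\big)-\nu\|b-b'\|\big\},
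\end{equation}
where the supremum is over $x\in\cX$ and $b'\in E_\nu$ with $\|b'-\Pi x\|\le1/\nu$.

Each $\gamma_j$ has the form $\sup_{b'\in\Omega}(\psi_j(b')-\nu\|b-b'\|)$ for a bounded function $\psi_j$ on $\Omega$. Hence it is $\nu$-Lipschitz, and the same formula holds with $\gamma_j|_\Omega$ in place of $\psi_j$. By \eqref{eq:bellman}, $\psi_j=\gamma_{j+1}+O(h)$ on $\Omega$. It follows that $\gamma_j=\gamma_{j+1}+O(h)$ uniformly on $E_\nu$.

Let $\tilde\gamma_j$ be the convolution of $\gamma_j$ with a smooth probability density supported in the ball of radius $1/\nu$, chosen independently of $h$ and $j$. Then $\|\nabla\tilde\gamma_j\|\le\nu$, the Hessians of the $\tilde\gamma_j$ are bounded in terms of $\nu$, and
\begin{equation}\label{eq:close}
\nabla\tilde\gamma_j=\nabla\tilde\gamma_{j+1}+O(h).
\end{equation}
For $x\in\cX$ we have $\tilde\gamma_m(\Pi x)=0$. Taking $b=b'=\Pi x+y$ in \eqref{eq:bellman} and averaging over $y$ gives
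\begin{equation}\label{eq:sub}
\tilde\gamma_j(\Pi x)\ge g_j(x)+\tilde\gamma_{j+1}\big(\Pi x+h\Pi V_j(x)\big),\qquad x\in\cX .
\end{equation}

\subsection{The chain}
Define nonlocal Hamiltonians on $[0,1]$ by
\[
\beta_j=\underline H_j+\tilde\gamma_j\circ\Pi+\nu^{-2}\big(1+(m-j)h\big).
\]

\begin{lem}\label{lem:descend}
For each $\nu$, if $h$ is small enough, then $\beta_0\succ\dots\succ\beta_m\succ\underline H$ on closed paths.
\end{lem}

\begin{proof}
All the closed trajectories in question belong to $\cX$, because $\|\nabla\tilde\gamma_j\|\le\nu$. On $\cX$ we have $\beta_m=\underline H+\nu^{-2}$, which gives the last relation.

Let $x$ be a closed trajectory of a convex combination of $\beta_j$ and $\beta_{j+1}$. Put $\xi=\nabla\tilde\gamma_{j+1}(\Pi x)\in E_\nu$. By \eqref{eq:close},
\[
\dot x=J(x)\big(\nabla H_j(t,x)+\xi\big)+O(h)\quad\text{in }L^2.
\]
So $V_j(x)$ is the component of $\xi$ tangent to $M$, up to $O(h)$. In particular
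\[
\langle\xi,\Pi V_j(x)\rangle=\langle\xi,V_j(x)\rangle=\|V_j(x)\|^2+O(h).
\]
Now \eqref{eq:sub} and Taylor's formula give
\begin{align*}
\beta_{j+1}(x)-\beta_j(x)
&\le h\|V_j(x)\|^2+\tilde\gamma_{j+1}(\Pi x)-\tilde\gamma_{j+1}\big(\Pi x+h\Pi V_j(x)\big)-h\nu^{-2}\\
&=h\|V_j(x)\|^2-h\langle\xi,\Pi V_j(x)\rangle+O(h^2)-h\nu^{-2}\\
&=O(h^2)-h\nu^{-2}.
\end{align*}
This is negative for small $h$.
\end{proof}

\subsection{The initial value}
For each $\nu$, fix $h\le\nu^{-2}$ as in Lemma~\ref{lem:descend}.

\begin{lem}\label{lem:initial}
For all large $\nu$ we have $\sup\gamma_0\le c'$.
\end{lem}

\begin{proof}
Suppose that this fails for infinitely many $\nu$. Unwind \eqref{eq:bellman} and use $\gamma_m\le0$. We find $x_j\in\cX$ and $b_j\in E_\nu$, for $0\le j<m$, such that $\|b_j-\Pi x_j\|\le1/\nu$ and
\[
\sum_{j=0}^{m-1}g_j(x_j)-\nu\,\epsilon_\nu>c',\qquad\text{where}\quad
\epsilon_\nu=\sum_{j=0}^{m-2}\|b_j+h\Pi V_j(x_j)-b_{j+1}\| .
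\]
Put $u_\nu(s)=x_j$ and $v_\nu(s)=V_j(x_j)$ for $s\in[s_j,s_{j+1})$. The inequality becomes
\[
\iint(\partial_sH_s)(t,u_\nu)-\|v_\nu\|^2-\nu\,\epsilon_\nu>c' .
\]
The first term is bounded independently of $\nu$. So $\|v_\nu\|$ is bounded and $\epsilon_\nu\to0$.

We check the assumptions of Lemma~\ref{lem:compact}. Condition (a) holds because $h\to0$. For $N\le\nu$, the expression in (b) has norm at most
\[
2/\nu+\epsilon_\nu+2h\max_j\|V_j(x_j)\|.
\]
This tends to zero, since $h\le\nu^{-2}$ and $\|V_j(x_j)\|\le\nu+2\max|\nabla H_s|$. We obtain a solution $u$ with $\cG(u)\ge c'$, which contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
We have $H_{s_0}=0$. So Lemma~\ref{lem:initial} gives $\beta_0\le c'+\nu^{-2}(1+2\nu)<c$ everywhere, once $\nu$ is large. Thus $c\succ\beta_0$, and Lemma~\ref{lem:descend} supplies the rest of the chain.
\end{proof}

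\section{Thickening the complement}\label{sec:neck}

We now prove Theorem~\ref{th:neck}. Put $U=\overline{M\setminus W}$. Let $\rho\co M\to[0,1]$ equal $1$ on $U$, equal $e^{-t}$ on the image of $\partial W$ under the time $-t$ Liouville flow, and equal $0$ on the skeleton. It is enough to show that $A=\{\rho\ge\lambda_0\}$ is $k$-stably displaceable for some $k$, for each $\lambda_0\in(0,1)$.

\subsection{A family of Hamiltonians}
We may assume $j\ge1$. Write $\xi$ for the momentum on $T^*T^j$. For small $\delta>0$, the set
\[
N=\{\rho\ge1-2\delta\}\times\{|\xi|\le2\delta\}
\]
is displaced by a compactly supported Hamiltonian on $M\times T^*T^j$. So for large $L$ it is displaceable in the closed manifold
\[
M'=M\times T^j\times(\bR/L\bZ)^j .
\]
From now on $\sigma$ refers to $M'$. Choose $F\co(\bR/L\bZ)^j\to[0,1]$ with $F(0)=0$, with $F=1$ outside $\{|\xi|<\delta\}$, and with no critical values other than $0$ and $1$.

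Let $Y>0$. Take a non-decreasing smooth function $f\co\bR\to[0,Y]$ which vanishes on $(-\infty,1-\delta]$ and equals $Y$ near $[1,\infty)$. Put $m=\max(Y,\max f')$ and
\[
H_\lambda=\lambda f(\rho/\lambda)-(2-\lambda)\,m\,F(\xi),\qquad\lambda\in[\lambda_0,1].
\]
This is a smooth family of functions on $M'$. The function $H_1$ is non-positive outside a compact subset of the interior of $N$. By monotonicity and Corollary~\ref{cor:displ}, $\sigma(H_1)$ is bounded above independently of $Y$.

\subsection{Index negativity}

\begin{lem}\label{lem:bounded}
The number $\sigma(H_{\lambda_0})$ is bounded above independently of $Y$.
\end{lem}

\begin{proof}
We apply Proposition~\ref{prop:rate} with $\lambda$ running backwards from $1$ to $\lambda_0$. Let $C$ be the constant of Definition~\ref{def:neg} for the index bound $-2(n+j)-1$. Consider a capped orbit of $H_\lambda$ with $\hat\mu\ge-2(n+j)-1$ and action $\cA\ge1$. The quantities $v=\rho/\lambda$ and $F$ are constant along it, and
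\[
-\partial_\lambda H_\lambda=vf'(v)-f(v)-mF .
\]

The orbit is contractible, so its torus component is constant and lies over a critical point of $F$. That component has mean index zero, and $F\in\{0,1\}$. If $F=1$ or $f'(v)=0$, then $-\partial_\lambda H_\lambda\le0$, because $f'$ vanishes for $v\ge1$.

In the remaining case, the Liouville flow carries the orbit to a closed Reeb orbit on $\partial W$ of period $p=f'(v)$. Extend the cap along this flow, and let $a$ be the area of the extended cap. The mean index is unchanged, and the added cylinder has area $(1-\lambda v)p$. Hence
\[
\cA=\lambda f(v)+(1-\lambda v)p-a,\qquad-\partial_\lambda H_\lambda=vp-f(v).
\]
If $a\le0$, then $-a\le\cA$, and Definition~\ref{def:neg} gives
\[
-\partial_\lambda H_\lambda\le p\le C+C\cA\le2C\cA .
\]
If $a\ge0$, then $p-a\le C$, and
\[
-\partial_\lambda H_\lambda=(p-a-\cA)/\lambda\le C/\lambda_0 .
\]
So Proposition~\ref{prop:rate} applies with the constant $2C/\lambda_0$, which does not depend on $Y$.
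\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neck}]
We have $H_{\lambda_0}=\lambda_0Y$ on $A'=A\times T^j\times\{0\}$. For large $Y$, Lemma~\ref{lem:bounded} gives $\sigma(H_{\lambda_0})<\min_{A'}H_{\lambda_0}$. By Proposition~\ref{prop:criterion}, $A'\times T^k$ is displaceable in $M'\times T^*T^k$ for some $k$. Lift the isotopy to the covering space $M\times T^*T^j\times T^*T^k$ and cut it off. This shows that $A$ is $(j+k)$-stably displaceable.
\end{proof}

\section{Surfaces}\label{sec:surface}

We use the suspension of a Hamiltonian loop \cite[Section~6.3]{Po}. Let $g_t$, $t\in S^1$, be a contractible loop of Hamiltonian diffeomorphisms based at the identity, generated by functions $G_t$ of mean zero. Then
\[
S(x,t,p)=\big(g_t(x),\ t,\ p-G_t(g_t(x))\big)
\]
is a Hamiltonian diffeomorphism of $M\times T^*S^1$. Indeed, let $g_{r,t}$ be a homotopy from the constant loop to $g_t$. The mean zero Hamiltonians of the paths $r\mapsto g_{r,t}$, viewed as functions of $(x,t)$, generate $S$.

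\begin{proof}[Proof of Theorem~\ref{th:surface}]
Let $A$ be the disk. It lies in the interior of an embedded annulus with non-separating core. Identify this annulus symplectically with $S^1\times[0,l]$. Cut off the second coordinate near the boundary and subtract the mean. This gives a function $H$ on $M$ whose flow $\phi_t$ carries every point of $A$ once around the annulus in time one. In particular $\phi_1$ is the identity on $A$.

Choose a closed one-form $\alpha$ with integral $1$ over these orbits. As $A$ is a disk, we may assume that $\alpha$ vanishes near $A$. Let $\psi_s$ be the flow of the vector field $X$ with $\omega(X,\cdot)=-\alpha$. We have
\[
\phi_1^*\alpha-\alpha=dF,\qquad F=\int_0^1\alpha(X_H)\circ\phi_t\,dt .
\]
The function $F$ equals $1$ on $A$. It has mean zero, because $\alpha(X_H)\,\omega=\pm\,\alpha\wedge dH$ is exact.

Consider the commutators
\[
c_{s,t}=\psi_s^{-1}\phi_t^{-1}\psi_s\phi_t,\qquad(s,t)\in[0,R]\times[0,1].
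\]
They are Hamiltonian diffeomorphisms, and they equal the identity when $s=0$ or $t=0$. The path $a_t=c_{Rt,1}$ fixes $A$ pointwise and is generated by $R\,F\circ\psi_{Rt}$. The path $b_t=c_{R,t}$ is the product of a conjugate of $\phi_t^{-1}$ with $\phi_t$. So it is generated by mean zero functions $L_t$ with $|L_t|\le2\max|H|$, whatever $R$ is.

The two paths are homotopic with fixed endpoints, so $g_t=b_t^{-1}a_t$ is a contractible loop. Its mean zero Hamiltonian is $G_t=(R\,F\circ\psi_{Rt}-L_t)\circ b_t$. Take $R>2\max|H|$. Then
\[
G_t(g_t(x))=R-L_t(x)>0\qquad\text{for all }x\in A .
\]

Reparametrize the loop so that it is stationary near $t=0$, and hence smooth. Now $S(A\times S^1)$ lies in $\{p\le0\}$, and over some closed interval $I\subset S^1$ it lies in $\{p\le-\epsilon\}$ with $\epsilon>0$. Choose $f\co S^1\to\bR$ with $|f'|<\epsilon$, and with $f'<0$ outside the interior of $I$. The Hamiltonian diffeomorphism $p\mapsto p+f'(t)$ moves $S(A\times S^1)$ into $\{p<0\}$, which is disjoint from $A\times S^1$.
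\end{proof}

\appendix
\section{Liouville complements}\label{app}

We use two results of McLean.

\begin{itemize}
\item An SC divisor is $1$-stably displaceable, and hence so is some compact neighbourhood of it. See \cite[Proposition~6.20]{Mc20} and \cite[Proposition~1.17]{TV}.
\item Let $D$ be orthogonal and let $R>0$ be small. Then there are neighbourhoods $U_i$ of $D_i$ and proper functions $r_i\co U_i\to[0,R)$ with $r_i^{-1}(0)=D_i$. They generate circle actions which preserve the overlaps and commute there. Each non-empty intersection $\bigcap_{i\in I}U_i$ is a bundle of standard symplectic polydisks over $\bigcap_{i\in I}D_i$. On its fibres $r_i=\pi|z_i|^2$, and the $i$-th circle rotates $z_i$. See \cite[Lemma~5.14]{Mc12} and also \cite{BSV}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:divisor}]
Take $R<\min\kappa_i$ so small that $\bigcup U_i$ lies in a $1$-stably displaceable compact set. By the relative de Rham theorem, there are primitives satisfying the first condition of Definition~\ref{def:skeleton}. Let $\theta$ be any of them.

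\emph{The domain.}
The average of $\theta$ over the $i$-th circle action is $\theta+df_i$ on $U_i\setminus D$. Here $f_i$ is obtained by integrating $\theta(X_{r_i})-r_i$ along the action. So $f_i$ is invariant under each of the other actions wherever $\theta$ is. For each $i$ in turn, replace $\theta$ by $\theta+d(\zeta(r_i)f_i)$, where the cutoff $\zeta$ equals $1$ on $[0,R/2]$ and vanishes near $R$. Then halve $R$.

The result is a primitive $\theta_0$ which differs from $\theta$ by an exact form and is invariant under the $i$-th action on $U_i\setminus D$. By Cartan's formula, $\theta_0(X_{r_i})-r_i$ is locally constant. Evaluating on a normal disk shows that it equals $-\kappa_i$. Thus the Liouville field $Z_0$ of $\theta_0$ satisfies
\[
Z_0(r_i)=\theta_0(X_{r_i})=r_i-\kappa_i<0 .
\]

Let $g\co[0,R)\to[0,2]$ be smooth, with $g(0)=2$, with $g'<0$ wherever $g>0$, and with $g=0$ near $R$. Put $G=\sum g(r_i)$ and $W_0=\{G\le1\}$. On $M\setminus D$ we have $Z_0(G)>0$ wherever $G>0$, and the $r_i$ grow at a definite rate along the backward flow. So $W_0\subset M\setminus D$ is a Liouville domain which every backward trajectory enters. In particular $\theta_0$ is admissible. The set $\overline{M\setminus W_0}$ lies in $\bigcup U_i$, so it is $1$-stably displaceable.

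\emph{Index negativity.}
A closed Reeb orbit on $\partial W_0$ is a reparametrized closed orbit of $G$. Let $I$ be the set of $i$ with $g(r_i)>0$ along it. The orbit lies in a polydisk fibre of $\bigcap_{i\in I}U_i$, and winds $d_i>0$ times clockwise in the coordinate $z_i$. Put $d=\sum d_i$.

The linearized flow of $G$ is the product of the linearized circle action with weights $-d_i$ and a path of unipotent maps. Contracting the orbit to the centre of the polydisk shows that its mean index, for the cap inside the fibre, is $-2d$. Any other cap is obtained by adding a sphere $S$. Therefore
\[
p=\sum d_i(\kappa_i-r_i),\qquad a=\omega(S)-\sum d_ir_i,\qquad\hat\mu=2\tau\,\omega(S)-2d .
\]
Suppose that $\hat\mu\ge-N$, that is, $d\le N/2+\tau\,\omega(S)$. If $\tau>0$, then $\kappa_i\le1/\tau$ gives
\[
p-a=\sum d_i\kappa_i-\omega(S)\le d/\tau-\omega(S)\le N/2\tau .
\]
If $\tau\le0$, then $\omega(S)\ge a$ gives
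\[
p\le d\max\kappa_i\le\big(N/2+|\tau|\max(0,-a)\big)\max\kappa_i .
\]
In both cases $W_0$ is index negative.

\emph{Comparison of skeleta.}
Now let $\theta$ be admissible, with Liouville field $Z$ and skeleton $K$. Let $K_0$ be the skeleton of $W_0$. Given a neighbourhood of $K$, choose $t_1$ so that $\phi_Z^{-t_1}(K_0)$ lies in it. For $0\le t\le t_1$, the maps
\[
\psi_t=\phi_Z^{-t}\circ\phi_{Z_0}^{t}
\]
are symplectic embeddings of the neighbourhood $\phi_{Z_0}^{-t_1}(W_0)$ of $K_0$ into $M\setminus D$. Since $\theta-\theta_0$ is exact, so is $\psi_t^*\theta-\theta$. Hence this isotopy is generated by functions. Cutting them off gives a Hamiltonian isotopy of $M$ which takes $K_0$ to $\psi_{t_1}(K_0)=\phi_Z^{-t_1}(K_0)$.
\end{proof}

\end{document}
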